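\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\FF}{{\mathcal S}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\De}{\nabla_{\!\eps}}

\title{Optimal bounds for the Bernoulli constant of steady waves with vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study unidirectional steady water waves for vorticity functions whose deepest laminar flow stagnates at the bottom. Let $R_0$ be the Bernoulli constant of that flow and $\Omega$ the primitive of the vorticity. We prove that the Bernoulli constant of every wave, with no assumption of periodicity, symmetry or decay, is less than $R_0-\Omega(1)$, and that no better bound in terms of $R_0$ and $\Omega(1)$ exists. Solitary waves can also exceed $R_0$, contrary to an earlier claim, and we find the optimal bound for the excess. For a negative constant vorticity the bound $R_0$ fails if the vorticity is weak and holds for all waves if it is strong. In the limit of strong vorticity the supremum of the Froude numbers of solitary waves tends to $\sqrt{3/2}$.
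\end{abstract}

\maketitle

\section{Introduction}

This paper is about two-dimensional steady gravity waves on a rotational flow of finite depth, with unit density and no surface tension. In the frame of the wave the fluid fills the domain $D=\{0<y<\eta(x)\}$, where the relative velocity $(u,v)$ and the pressure $\mathcal P$ satisfy
\[
uu_x+vu_y=-\mathcal P_x,\qquad uv_x+vv_y=-\mathcal P_y-g,\qquad u_x+v_y=0.
\]
Both boundaries are streamlines, and $\mathcal P$ is constant on the upper one. All flows below are unidirectional: $u>0$ in $\overline D$. We scale lengths by $(m^2/g)^{1/3}$ and velocities by $(mg)^{1/3}$, where $m$ is the mass flux, so that $m=g=1$. The vorticity $v_x-u_y$ is a function $\omega(\psi)$ of the stream function, defined by $\psi_y=u$, $\psi_x=-v$, and the problem becomes
\begin{subequations}\label{stream}
\begin{alignat}{2}
\Delta\psi+\omega(\psi)&=0&\qquad&\text{in } D,\\
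\tfrac12|\nabla\psi|^2+y=r,\quad \psi&=1&&\text{on } y=\eta,\label{bern}\\
\psi&=0&&\text{on } y=0.
\end{alignat}
\end{subequations}
Our subject is the range of the Bernoulli constant $r$.

We take $\omega\in C^\gamma([0,1])$ with $0<\gamma<1$; the regularity of solutions is specified in Section~\ref{s:ref}. A \emph{wave} is any solution for which $\eta$ is not constant. A Stokes wave is even, periodic, and monotone between a crest and the next trough. A solitary wave is a wave whose profile has a limit as $|x|\to\infty$. We write $\hat\eta=\sup\eta$, $\check\eta=\inf\eta$ and $\Omega(p)=\int_0^p\omega$.

\subsection{Stream solutions}

Vorticity functions were divided into three classes in \cite{KKL15}. Let $R_0$ denote the limit of the Bernoulli constants of unidirectional laminar flows as their depth tends to its supremum. In the first class $R_0=+\infty$. In the third class there are no waves with $r\ge R_0$, as shown in \cite{KKL15}. We deal with the remaining class,
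\begin{equation}\label{ii}
\Omega(p)<0\ \text{ for } p\in(0,1],\qquad \omega(0)\neq0,
\end{equation}
which contains all negative vorticity functions. Condition \eqref{ii} is assumed throughout, and we put
\[
\beta=-\Omega(1)>0 .
\]
In the laminar flow with speed $s>0$ at the bottom, the height of the streamline $\psi=p$, the depth and the Bernoulli constant are
\[
H(p;s)=\int_0^p\frac{dp'}{\sqrt{s^2-2\Omega(p')}},\qquad d(s)=H(1;s),\qquad R(s)=\tfrac12s^2+\beta+d(s).
\]
The depth decreases from $d_0=d(0)<\infty$ to zero. The function $R$ first decreases from
\[
R_0=R(0)=d_0+\beta
\]
to its minimum $R_c$ and then increases to infinity. For $r\ge R_c$ let $s_+$ be the largest root of $R(s)=r$, and let $d_+=d(s_+)$. If $R_c<r<R_0$, there is a second positive root, whose depth is $d_->d_+$. By \cite{KLW}, every solitary wave tends at infinity to the supercritical flow $s=s_+$. Its Froude number $F$ is given by $F^{-2}=\int_0^1(s_+^2-2\Omega)^{-3/2}dp$.

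\subsection{Formulations of main results}

Lokharu \cite{L} proved that Stokes waves satisfy $r<R_0-\Omega(1)$, by an argument that relies on their monotonicity. He expected that this bound could be improved, and left open whether the term $-\Omega(1)$ is needed. He also stated that solitary waves satisfy $r<R_0$. A bound implying $r<R_0$ for all waves was conjectured in the preprint \cite{KL}. The inequality $r<R_0$ is a hypothesis in the proof of the Benjamin--Lighthill conjecture with vorticity \cite{L2}, and $r\le R_0$ is one in the amplitude estimates for Stokes waves in \cite{LW}.

Our first theorem removes all assumptions on the shape of the wave. For $d,\beta>0$ define
\begin{equation}\label{Rstar}
R_*(d,\beta)=\beta+\min_{0<z\le d}\left(z+\sqrt{\beta^2+\frac{(d-z)^2}{d^2z}}\,\right),
\end{equation}
and note that $2\beta<R_*(d,\beta)<d+2\beta$.

\begin{theorem}\label{thm:main}
Let $\omega\in C^\gamma([0,1])$ satisfy \eqref{ii}. Then every wave has
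\[
r<R_0-\Omega(1)=d_0+2\beta .
\]
Every solitary wave has $r<\max\{R_0,R_*(d_0,\beta)\}$.
\end{theorem}

In the range $r>R_0$ both bounds are optimal.

\begin{theorem}\label{thm:sharp}
Fix $d,\beta>0$ and consider all $\omega\in C^\infty([0,1])$ satisfying \eqref{ii} with $d_0=d$ and $\Omega(1)=-\beta$.
\begin{itemize}
\item[(a)] The supremum of the Bernoulli constants of the corresponding Stokes waves is $d+2\beta=R_0-\Omega(1)$.
\item[(b)] If $R_*(d,\beta)>R_0$, which is the case for example when $\beta\ge d$, then the supremum of the Bernoulli constants of the corresponding solitary waves is $R_*(d,\beta)$.
\end{itemize}
\end{theorem}

Part (b) shows that the statement about solitary waves in \cite[Theorem 1.1]{L} is false in general. The proof given there considers certain functions $\Phi^{(s)}$ and infers by continuity that $\inf_q\Phi^{(s)}(q,1)$ vanishes for some $s<s_+$. However, although $\Phi^{(s_+)}(q,1)$ is positive, its infimum is zero, so continuity gives no root other than $s_+$. Theorem~\ref{thm:main} recovers the statement when $R_*(d_0,\beta)\le R_0$, for example when $d_0\ge\beta+2$.

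The vorticity functions constructed for Theorem~\ref{thm:sharp} change sign. The term $-\Omega(1)$ cannot be dropped for negative vorticity either, as the first part of the next theorem shows.

\begin{theorem}\label{thm:const}
Let $\omega=-b$ with $b>0$, so that $R_0=b+\sqrt{2/b}$. There are constants $b_0,b_1,\theta_0>0$ such that:
\begin{itemize}
\item[(a)] for every $b<b_0$ there is a Stokes wave with $r>R_0+\theta_0b$;
\item[(b)] for $b>b_1$ every wave has $r<R_0$;
\item[(c)] the supremum of the Froude numbers of solitary waves tends to $\sqrt{3/2}$ as $b\to\infty$.
\end{itemize}
\end{theorem}

The bound in (b) is sharp, because small Stokes waves bifurcate from subcritical streams with $r$ arbitrarily close to $R_0$; see \cite{KK}. Part (c) gives the exact constant in place of the estimate $F\lesssim\sqrt2$ stated in \cite{L} and the earlier bound $F<2$ of \cite{W}. We do not determine the thresholds $b_0$ and $b_1$, nor the best coefficient of $-\Omega(1)$ among vorticity functions of one sign.

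\section{Preliminaries}

\subsection{Reformulation of the problem}\label{s:ref}

In the variables $q=x$, $p=\psi$ of Dubreil-Jacotin \cite{DJ}, the height function $y=h(q,p)$ is defined in $S=\R\times(0,1)$, and \eqref{stream} is equivalent to
\begin{equation}\label{height}
\begin{gathered}
\Big(\frac{1+h_q^2}{2h_p^2}+\Omega\Big)_p-\Big(\frac{h_q}{h_p}\Big)_q=0\ \text{ in } S,\\
\frac{1+h_q^2}{2h_p^2}+h=r\ \text{ on } p=1,\qquad h=0\ \text{ on } p=0 .
\end{gathered}
\end{equation}
As in \cite{L}, solutions have $h_p>0$ and a finite norm in $C^{2,\gamma}(\overline S)$. Hence $\inf u>0$ and $\hat\eta<r$. Since $h_p(q,1)\ge(2r)^{-1/2}$, we also have $\check\eta>0$. Schauder estimates then bound $\psi$ in $C^{2,\gamma}(\overline D)$, so that $\inf h_p>0$.

Any sequence of horizontal translates of $h$ therefore has a subsequence converging in $C^2_{\rm loc}(\overline S)$ to a solution. We call it a limit of translates, and we can choose it so that its profile attains the value $\hat\eta$, or the value $\check\eta$. We will use the maximum principle for bounded functions on $S$ or $D$ and uniformly elliptic operators with bounded coefficients and no zeroth-order term; see \cite{Vit}. It applies to $h-H(\cdot\,;s)$, as one sees by subtracting the equations. The following bounds are essentially those of \cite{KKL15}.

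\begin{lemma}\label{l:profile}
Every wave has $r\ge R_c$, $\check\eta\ge d_+$ and $u(x,0)\le s_+$. If $r\ge R_0$, then $\hat\eta\ge d_0$.
\end{lemma}

\begin{proof}
If $d(s)\le\check\eta$, then $h\ge H(\cdot\,;s)$, and so $u(x,0)\le s$. This cannot hold for all $s>0$, so $\check\eta=d(s)$ for some $s>0$. For a limit of translates attaining $\check\eta$ we have $h_q=0$ and $h_p\le H_p$ at the lowest point of the surface. Thus $r\ge R(s)$ and $s\le s_+$, which proves the first three inequalities. In the same way, $\hat\eta=d(s)$ with $s>0$ implies $r\le R(s)$. Here $s<s_+$, which is impossible if $r\ge R_0$.
\end{proof}

\subsection{The auxiliary function $\Sigma$}

Put
\[
\rho=r-\beta,\qquad P=-\tfrac12|\nabla\psi|^2-\Omega(\psi),\qquad \mathcal F(x,y)=\int_0^y(P+u^2)\,dy' .
\]
Then $r-R_0=\rho-d_0$. The function $P$ is the dynamic pressure, and \eqref{bern} says that $P=\eta-\rho$ on the surface. The equations give $\mathcal F_x=-uv$, and it follows that the flow force
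\[
\FF=\mathcal F(x,\eta(x))+\rho\,\eta(x)-\tfrac12\eta(x)^2
\]
does not depend on $x$. It is the same for all limits of translates. For $s\ge0$ and $z>0$ let
\[
K(s,z)=\int_0^1\sqrt{s^2-2\Omega}\,dp+\big(\rho-\tfrac12s^2\big)z-\tfrac12z^2,\qquad \Sigma(z)=\max_{s\ge0}K(s,z).
\]
Since $K_s=s(d(s)-z)$, the maximum is attained at $s=s(z)$, where $s(z)$ is the inverse of $d(s)$ for $z\le d_0$ and $s(z)=0$ for $z\ge d_0$. Consequently
\begin{equation}\label{Sigma}
\Sigma'(z)=\rho-z-\tfrac12s(z)^2,
\end{equation}
which equals $r-R(s(z))$ for $z\le d_0$. The quantity $\Sigma(d(s))$ is the function $\sigma(s;r)$ of \cite{L}, which goes back to Keady and Norbury \cite{KN}. The flow force of the supercritical stream, and therefore of any solitary wave, is $\Sigma(d_+)$.

\subsection{Flow force inequalities}

\begin{proposition}\label{p:ff}
For every wave and every $x_0\in\R$,
\[
\Sigma(\hat\eta)\le\FF\le\Sigma\big(d(u(x_0,0))\big).
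\]
\end{proposition}

The flow force flux functions of \cite{KLW,L} compare $\mathcal F$ with a single laminar flow. We use an envelope of such functions, so that the laminar flow varies from point to point, as in a field of extremals in the calculus of variations. The envelope still obeys the maximum principle.

\begin{proof}
Fix $0<\eps\le\frac12\inf u$. Let $\chi(t)=\sqrt{2t}$ for $t\ge\eps^2/2$, and continue $\chi$ to the left by its second-order Taylor polynomial. Then $\chi\in C^2(\R)$ is increasing and concave. Given $z,\tau>0$, define
\[
W(y,p)=\max_{\mu\in\R}\Big[\mu(y-z)+\int_p^1\chi(\mu-\Omega(p'))\,dp'-\frac\tau2(\mu+z-\rho)^2\Big].
\]
The second $\mu$-derivative of the bracket is at most $-\tau$, so the maximizer $\mu(y,p)$ is unique and of class $C^1$. With $t=\mu-\Omega(p)$ and $A=\chi(t)$ we have $W_y=\mu$ and $W_p=-A$. In particular $W\in C^2$ and $\mu_p=-A_y$. Consider the bounded function
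\[
G(x,y)=\mathcal F(x,y)+W(y,\psi(x,y))+\rho z-\tfrac12z^2-\FF .
\]
It has bounded second derivatives, and
\begin{equation}\label{gradG}
G_x=-(u-A)v,\qquad G_y=\tfrac12\big((u-A)^2-v^2\big)+t-\tfrac12A^2 ,
\end{equation}
where $A$ and $t$ are evaluated at $(y,\psi)$.

We claim that $|\Delta G|\le C|\nabla G|$. Where $t>\eps^2/2$ we have $t=A^2/2$, and differentiation in $p$ gives $AA_p=-A_y-\omega$. Using $u_x+v_y=0$ and $v_x-u_y=\omega$, we find there
\[
\Delta G=-A_pv^2-(u-A)(\omega+A_y+A_pu)=-A_p\big((u-A)^2+v^2\big)=-2A_p|\nabla G| .
\]
Where $t\le\eps^2/2$ we have $A\le\eps$ and, by concavity, $A\le\eps/2+t/\eps$. The latter means that $t-\frac12A^2\ge-\frac12(\eps-A)^2$. Since $u\ge2\eps$, we get
\begin{equation}\label{nocrit}
2G_y+v^2\ge\eps^2,\qquad |G_x|\ge\eps|v| ,
\end{equation}
so $|\nabla G|$ has a positive lower bound on this set. The claim follows. Thus $\Delta G+\mathbf b\cdot\nabla G=0$ with a bounded $\mathbf b$, and the maximum principle and the Hopf lemma apply to $G$.

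On the surface $W=(\rho-z)(\eta-z)+(\eta-z)^2/(2\tau)$, whence
\[
G=\tfrac12(1+\tau^{-1})(\eta-z)^2\ge0\qquad\text{on } y=\eta .
\]
On the bottom $G$ equals the constant $G_0=\max_\mu k(\mu)-\FF$, where $k(\mu)$ is the above bracket at $y=p=0$ plus $\rho z-z^2/2$. The function $k$ is strictly concave and, because $\Omega\le0$,
\[
k(\tfrac12s^2)=K(s,z)-\tfrac\tau2\big(\tfrac12s^2+z-\rho\big)^2\qquad\text{for } s\ge\eps .
\]

To prove the upper bound, take $s=u(x_0,0)$, a small $\tau$, and
\[
z=\frac{d(s)+\tau(\rho-s^2/2)}{1+\tau}.
\]
Then $k'(s^2/2)=0$. Hence $\mu=s^2/2$ and $A=s$ on the bottom, and $\nabla G(x_0,0)=0$ by \eqref{gradG}. The function $G$ is not constant, because $\eta$ is not. If $G_0\le0$, then $G$ attains its global minimum at $(x_0,0)$, contradicting the Hopf lemma. Therefore $G_0>0$ and $\FF<K(s,z)$. It remains to let $\tau\to0$.

To prove the lower bound, pass to a limit of translates with $\eta(x_1)=\hat\eta$ for some $x_1$, and take $z=\hat\eta$. If $G_0>0$, then $G$ is nonconstant and nonnegative and vanishes at $(x_1,\hat\eta)$, so $G_y<0$ there by the Hopf lemma. But $v=0$ at this point, and \eqref{gradG} and \eqref{nocrit} give $G_y\ge0$. Hence $G_0\le0$. Letting $\tau\to0$, we obtain $K(s,\hat\eta)\le\FF$ for all $s\ge\eps$, and $\eps$ is arbitrarily small.
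\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We may assume that $r\ge R_0$, that is, $\rho\ge d_0$. By \eqref{Sigma}, the function $\Sigma$ decreases on $(0,d_+]$ and increases strictly on $[d_+,d_0]$, and
\begin{equation}\label{Sigma2}
2\Sigma(z)=2\Sigma(\rho)-(z-\rho)^2+\int_z^{\infty}s(z')^2\,dz' ,
\end{equation}
where the integral vanishes for $z\ge d_0$. Lemma~\ref{l:profile} gives $d(u(x_0,0))\in[d_+,d_0)$ and $\hat\eta\ge d_0$. So Proposition~\ref{p:ff} yields $\Sigma(\hat\eta)<\Sigma(d_0)$, which means $|\hat\eta-\rho|>\rho-d_0$. Since $d_0\le\hat\eta<r$, we conclude that
\begin{equation}\label{crest}
0\le r-R_0=\rho-d_0<\hat\eta-\rho<\beta .
\end{equation}
This is the first claim.

For a solitary wave, $\Sigma(\hat\eta)\le\FF=\Sigma(d_+)\le\Sigma(z)$ for all $z\in(0,d_0]$. By \eqref{Sigma2} and \eqref{crest},
\[
\beta^2>(\hat\eta-\rho)^2\ge(\rho-z)^2-\int_z^{d_0}s(z')^2\,dz' .
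\]
The function $\xi\mapsto(\xi^{-2}+s^2)^{-1/2}$ is concave for $\xi>0$. Jensen's inequality with $\xi=(-2\Omega)^{-1/2}$ gives $d(s)\le(d_0^{-2}+s^2)^{-1/2}$, or $s(z)^2\le z^{-2}-d_0^{-2}$. The last integral is therefore at most $(d_0-z)^2/(d_0^2z)$. Taking for $z$ the minimizer in \eqref{Rstar}, we obtain $r<R_*(d_0,\beta)$. \qed

\section{Proof of Theorem \ref{thm:sharp}}

We treat the two parts together and call them the periodic and the solitary case. Fix a number $e>d$ such that
\[
e+\beta<d+2\beta\quad\text{(periodic case)},\qquad e+\beta<R_*(d,\beta)\quad\text{(solitary case)}.
\]
In view of Theorem~\ref{thm:main}, it suffices to construct an admissible $\omega$ and a wave of the required type with $r>e+\beta$.

The wave will be long, and the flow will contain two thin, fast jets. The upper jet runs along the surface and acts as a string under tension. The lower jet is much faster. It stays almost flat and screens the bottom from variations of the pressure. In the limit, the thickness of the layer between the jets solves an ordinary differential equation.

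\subsection{The limiting equation}

For a small $\alpha>0$ let $I=[p_2,p_3]=[\alpha,1-\alpha]$. Choose $\Omega_*\in C^\infty(I)$ with $\alpha\le-\Omega_*\le1/(2d^2)$, such that $-\Omega_*=1/(2d^2)$ outside an interval of length $\alpha^2$ and $-\Omega_*=\alpha$ on some smaller interval. Then
\[
T(P)=\int_I(-2\Omega_*-2P)^{-1/2}\,dp
\]
is an analytic, increasing and strictly convex bijection of $(-\infty,\alpha)$ onto $(0,\infty)$. Moreover $T(0)\le(1-2\alpha)d+\alpha^{3/2}<d$ for small $\alpha$. Let $f=T^{-1}$ and consider
\begin{equation}\label{ode}
z''+z-e=f(z),\qquad z=z(X),
\end{equation}
whose potential is $\UU(z)=\int_e^z(t-e-f(t))\,dt$. As $\alpha\to0$, locally uniformly in $z>0$,
\[
f\to f_0=\min\big\{0,\tfrac12(d^{-2}-z^{-2})\big\},\qquad \UU\to\UU_0=\frac{(z-e)^2}{2}-\frac{(d-z)_+^2}{2d^2z}.
\]
The functions $\UU'$ and $\UU_0'$ are convex and tend to $+\infty$ at both ends of $(0,\infty)$. The zeros of $\UU_0'$ are $e$ and some $z_1^0<d$. So for small $\alpha$ the function $\UU'$ has exactly two zeros $z_1<z_2$; they are simple and close to $z_1^0$ and $e$. In particular $f'(z_1)>1$. Equation \eqref{ode} has an orbit homoclinic to $z_1$, and its interior, apart from the centre $z_2$, is filled with periodic orbits. On each of these orbits $\UU(\max z)=\UU(\inf z)$.

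In the solitary case let $z$ be the even homoclinic solution, $\X=\R$ and $P_1=f(z_1)=z_1-e<0$. The condition on $e$ says that $\UU_0<\beta^2/2=\UU_0(e+\beta)$ on $(0,d]$. Hence $\max z<e+\beta$ for small $\alpha$. The kernel of
\[
\LL=\partial_X^2+1-f'(z)
\]
in $H^1(\R)$ is spanned by the odd function $z'$.

In the periodic case fix $\check z\in(z_1^0,d)$ with $e-\check z<\beta$. For the equation with $f_0$ in place of $f$, the solution with $z(0)=\check z$, $z'(0)=0$ is periodic, satisfies $\max z<e+\beta$, and the mean value of $f_0(z)$ is negative. These properties persist for \eqref{ode} with small $\alpha$. The period $\Lambda$ for \eqref{ode} is an analytic and unbounded function of $\check z\in(z_1,z_2)$, so after a small change of $\check z$ we have $d\Lambda/d\check z\ne0$. Then $\partial z/\partial\check z$, which spans the even solutions of $\LL w=0$, is not $\Lambda$-periodic. We put $\X=\R/\Lambda\mathbb Z$ and $P_1=\langle f(z)\rangle<0$, where $\langle\cdot\rangle$ denotes the mean value.

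We now fix $\alpha$ and $z$. In both cases $P_1<0$, $\max z-e<\beta$, and $\LL$ has no nonzero even kernel element in $H^1(\X)$.

\subsection{The vorticity and an approximate solution}

For $p_1\in(0,p_2)$ set $\Omega_*=-\lambda p$ on $I_1=[0,p_1]$, with $\lambda>0$ determined by $\int_{I_1}(2\lambda p)^{-1/2}dp=d-T(0)$. Let
\[
y_1=\int_{I_1}(2\lambda p-2P_1)^{-1/2}dp,\qquad k_1=\int_{I_1}(2\lambda p-2P_1)^{-3/2}dp\le p_1|2P_1|^{-3/2}.
\]
Fix $p_1$ so small that
\begin{equation}\label{k1}
k_1\big|\langle f'(z)\LL^{-1}1\rangle\big|<1\quad\text{(periodic case)},\qquad k_1+\frac1{f'(z_1)}<1\quad\text{(solitary case)},
\end{equation}
where $\LL^{-1}$ acts on even functions. Let $\nu_1,\nu_2\in C^\infty(\R)$ be nonnegative with integral one and positive exactly on $(p_1,p_2)$ and $(p_3,1)$ respectively. We require that each of them first increases and then decreases. Define
\[
\Pi=f(z)-P_1,\qquad P^0(X,p)=P_1+\Pi(X)\int_0^p\nu_1-z''(X)\int_0^p\nu_2 .
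\]
Thus $P^0=P_1$ on $I_1$, $P^0=f(z)$ on $I$, and $P^0=z-e$ at $p=1$. We can therefore extend $\Omega_*$ to a smooth function on $[0,1]$ with
\[
\Omega_*(1)=-\beta,\qquad \Omega_*<0\ \text{ on }(0,1],\qquad \sup_{X,p}\,(\Omega_*+P^0)<0 ,
\]
since these strict inequalities already hold on $I_1$, on $I$ and at $p=1$. Fix a nonzero smooth function $\nu_0\ge0$ supported inside $I$, and for small $\eps>0$ put
\[
j=\eps^{-4}\nu_1+\eps^{-2}\nu_2,\qquad a=1+j,\qquad \Omega=\Omega_*+t_\eps\nu_0-\tfrac12j^2 .
\]
Here $t_\eps\to0$ is chosen so that $d_0=d$. This is possible because, with a small fixed $t$ in place of $t_\eps$, the depth $d_0$ tends to $\int_{I_1\cup I}(-2\Omega_*-2t\nu_0)^{-1/2}dp$, which increases strictly with $t$ and equals $d$ at $t=0$. The function $\omega=\Omega'$ is admissible in Theorem~\ref{thm:sharp}.

From now on all limits are taken as $\eps\to0$, constants do not depend on $\eps$, and $\|\cdot\|_k$ is the norm of $H^k(\X)$. Let
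\[
V=(-2\Omega-2P^0)^{1/2},\qquad h^\eps(X,p)=\int_0^p\frac{dp'}{V(X,p')} .
\]
Then $C^{-1}\le V/a\le C$ and $|V-j|\le C$, and each $X$-derivative of $V/a$ is bounded. From $h^\eps_X=\int_0^pP^0_XV^{-3}$ we get $\|h^\eps_X(\cdot,p)\|_k\le C_k$ for all $p$ and $k$, and $h_X^\eps(\cdot,p)\to z'$ in $H^k$ for $p\ge p_3$. For $p\le p_2$ we have the better estimate
\[
\|h^\eps_X(\cdot,p)\|_4\le C\int_0^pa(p')^{-3}\Big(\int_0^{p'}\nu_1\Big)dp'\le C\big(\eps^4+a(p)^{-3}\big)\le \frac C{a(p)} .
\]
Indeed, $\int_0^{p'}\nu_1\le\nu_1(p')\le\eps^4a(p')$ where $\nu_1$ increases, and $a(p')\ge a(p)$ where it decreases. Consequently
\begin{equation}\label{hX}
\eps a^{1/2}\|h^\eps_X(\cdot,p)\|_4\le C\eps\ \text{ for } p\le p_3,\qquad \eps a^{1/2}\|h^\eps_X(\cdot,p)\|_4\le C\ \text{ for } p\ge p_3 .
\end{equation}
Finally, set $\rho=e+y_1$ in the periodic case and $\rho=e+h^\eps(\infty,1)-z_1$ in the solitary case, and put $r=\rho+\beta$. Since $T(f(z))=z$, in both cases
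\begin{equation}\label{rho}
\rho\to e+y_1,\qquad \vartheta:=h^\eps(\cdot,1)-\rho-z+e\to0\ \text{ in } H^4(\X).
\end{equation}

We change the horizontal variable to $X=\eps q$ and write
\[
\De h=(ah_p,\eps h_X),\qquad \ell(\xi)=\frac{1+\xi_2^2}{2\xi_1}.
\]
The Hessian $\ell''$ is positive definite for $\xi_1>0$. The weak form of \eqref{height} is
\begin{equation}\label{weak}
\iint\big(a\,\ell'(\De h)\cdot\De\varphi-\Omega\varphi_p\big)\,dX\,dp-\int_\X(h-\rho)\varphi\big|_{p=1}\,dX=0
\end{equation}
for all test functions $\varphi$ vanishing at $p=0$. For even $h$ it is enough to use even $\varphi$. Let $E$ be the Hilbert space of even functions $w\in H^1(\X\times(0,1))$ vanishing at $p=0$. Let $Y$ be the Banach space of fields $\zeta=(\zeta_1,\zeta_2)$ with $\zeta_1$ even and $\zeta_2$ odd in $X$. Their norms are
\[
\|w\|_E=\|a^{1/2}\De w\|_{L^2},\qquad \|\zeta\|_Y=\|a^{1/2}\zeta\|_{L^2(0,1;H^4(\X))}+\|\zeta\|_{L^\infty}.
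\]

\begin{lemma}\label{l:res}
For $h=h^\eps$ the left-hand side of \eqref{weak} equals $\iint a\,\zeta^\eps\cdot\De\varphi$, where $\|\zeta^\eps\|_Y\to0$.
\end{lemma}

\begin{proof}
Let $\Pi_\eps=(1-\eps^{-2}\partial_X^2)^{-1}\Pi$. The function $\Pi$ belongs to $H^4(\X)$ and has zero mean in the periodic case. Dominated convergence on the Fourier side therefore gives $\|\Pi_\eps\|_4+\eps^{-1}\|\Pi_\eps'\|_4\to0$.

The first integrand in \eqref{weak} is $\big(P^0-\frac12\eps^2V^2(h_X^\eps)^2\big)\varphi_p+\eps^2Vh^\eps_X\varphi_X$. We integrate $P^0\varphi_p$ by parts, using $P^0_p=(\Pi_\eps-\eps^{-2}\Pi_\eps'')\nu_1-z''\nu_2$, and arrive at the stated form with
\begin{align*}
\zeta_1^\eps&=-\frac{\eps^2V^2}{2a^2}(h^\eps_X)^2-\frac1{a^2}\Big(\Pi_\eps\int_p^1\nu_1+\vartheta\Big),\\
\zeta_2^\eps&=\eps\Big(\frac Vah^\eps_X-\frac{\nu_2}{\eps^2a}z'\Big)-\frac{\nu_1}{\eps^3a}\Pi_\eps' .
\end{align*}
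Since $\nu_1\le\eps^4a$ and $\nu_2\le\eps^2a$, both components tend to zero uniformly. The weighted norm of $\zeta_1^\eps$ tends to zero by \eqref{hX} and \eqref{rho}. The weighted norm of the last term of $\zeta^\eps_2$ is at most $\eps^{-1}\|\Pi_\eps'\|_4$. The remaining term, multiplied by $a^{1/2}$, is bounded in $H^4$ uniformly in $p$, and it tends to zero for each $p<1$. For $p\le p_3$ this is \eqref{hX}, while for $p_3<p<1$ we have $V/a\to1$, $\nu_2/(\eps^2a)\to1$ and $h^\eps_X\to z'$. Dominated convergence completes the proof.
\end{proof}

\subsection{The linearized problem}

Linearizing \eqref{weak} at $h^\eps$ gives the symmetric form
\[
\BB(w,\varphi)=\iint a\,\ell''(\De h^\eps)\De w\cdot\De\varphi-\int_\X w\varphi\big|_{p=1}.
\]

\begin{lemma}\label{l:lin}
For small $\eps$ and every $\zeta\in Y$ there is a unique $w\in E$ such that $\BB(w,\varphi)=\iint a\,\zeta\cdot\De\varphi$ for all $\varphi\in E$. It satisfies $\|\De w\|_Y\le C\|\zeta\|_Y$.
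\end{lemma}

\begin{proof}
Put $\bar w_i=\int_0^1\nu_iw\,dp$. For $w$ of either parity vanishing at $p=0$, the Cauchy--Schwarz inequality and the relation $\int_{\operatorname{supp}\nu_i}a^{-3}dp\to0$ give
\begin{equation}\label{basic}
\begin{gathered}
\|w(\cdot,p)\|_0+\eps^{-1}\|\bar w_1'\|_0+\|\bar w_2'\|_0\le C\|w\|_E,\\
\|w(\cdot,p)-\bar w_i\|_0\le o(1)\|w\|_E\quad\text{for } p\in\operatorname{supp}\nu_i .
\end{gathered}
\end{equation}
Also, because $\De h^\eps=(a/V,O(\eps))$,
\begin{equation}\label{B0}
\BB(w,\varphi)=\iint\big(V^3w_p\varphi_p+\eps^2Vw_X\varphi_X\big)-\int_\X w\varphi\big|_{p=1}+O(\eps)\|w\|_E\|\varphi\|_E .
\end{equation}

\emph{Step 1: the energy estimate.} We claim that $\|w\|_E\le C\|\BB(w,\cdot)\|_{E^*}$. Since $\BB$ is symmetric, this gives existence, uniqueness and the bound $\|w\|_E\le C\|\zeta\|_Y$. Suppose that, along a sequence $\eps\to0$, there are $w$ with $\|w\|_E=1$ and $\|\BB(w,\cdot)\|_{E^*}\to0$. By \eqref{basic} we may assume that $\bar w_i\rightharpoonup w_i$ in $H^1(\X)$. Here $w_1$ is a constant, which is zero in the solitary case.

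Let $\varphi_1$ be a constant, zero in the solitary case, and let $\varphi_2\in C_c^\infty(\X)$ be even. Define $\varphi\in E$ by
\[
\varphi_p=\frac{\varphi_1V^{-3}}{k_1}\ \text{ on } I_1,\qquad \varphi_p=\frac{(\varphi_2-\varphi_1)V^{-3}}{\int_IV^{-3}dp}\ \text{ on } I,\qquad \varphi_p=0\ \text{ elsewhere}.
\]
Then $\varphi_X=0$ for $p\le p_2$, $\varphi=\varphi_2$ for $p\ge p_3$, and $\|\varphi\|_E$ is bounded. We have $\int_IV^{-3}dp\to T'(f(z))=1/f'(z)$, and $\eps^2V=\nu_2+O(\eps^2)$ for $p\ge p_2$. Passing to the limit in \eqref{B0} with the help of \eqref{basic}, we find
\[
\int_\X\Big(\frac{w_1\varphi_1}{k_1}+f'(z)(w_2-w_1)(\varphi_2-\varphi_1)+w_2'\varphi_2'-w_2\varphi_2\Big)dX=0 .
\]
Hence $\LL(w_2-w_1)=-w_1$. In the periodic case we also get $w_1=k_1\langle f'(z)(w_2-w_1)\rangle$, so that $w_1=0$ by \eqref{k1}. In both cases it follows that $w_2=0$, and so $w(\cdot,1)\to0$ in $L^2_{\rm loc}(\X)$.

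In the periodic case \eqref{B0} now gives $\liminf\BB(w,w)>0$, a contradiction. In the solitary case we use in addition
\[
w(X,1)^2\le\int_0^1V^{-3}dp\int_0^1V^3w_p^2\,dp .
\]
The first factor converges uniformly to $k_1+1/f'(z(X))$. By \eqref{k1}, it is bounded by a constant less than one outside a fixed bounded interval. This leads to the same contradiction.

\emph{Step 2: horizontal derivatives.} By parity, the equation for $w$ holds for odd test functions too. The matrix $\ell''(\De h^\eps)$ is uniformly positive definite and has bounded $X$-derivatives. Differentiating the equation $k\le4$ times in $X$ and testing with $\partial_X^kw$, we obtain
\[
\|\partial_X^kw\|_E\le C\Big(\|\zeta\|_Y+\sum_{i<k}\|\partial_X^iw\|_E+\|\partial_X^kw(\cdot,1)\|_0\Big).
\]
By \eqref{basic}, the last norm is at most $C\|\partial_X^{k-1}w\|_E+o(1)\|\partial_X^kw\|_E$. Both estimates hold with a difference quotient in place of the last derivative, which justifies the computation. Induction gives
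\[
\|a^{1/2}\De w\|_{L^2(0,1;H^4)}+\sup_p\|w(\cdot,p)\|_4\le C\|\zeta\|_Y .
\]

\emph{Step 3: the uniform bound.} It remains to bound $aw_p$ in $L^\infty$. For this it suffices to bound $Q_1$, where $Q=\ell''(\De h^\eps)\De w-\zeta$. The equation says that $(a^2Q_1)_p=-\eps a\,\partial_XQ_2$, with $a^2Q_1=w$ at $p=1$. So, by Step 2,
\[
\|(a^2Q_1)(\cdot,p)-(a^2Q_1)(\cdot,p')\|_3\le C\eps\max_{[p,p']}a^{1/2}\,\|\zeta\|_Y .
\]
On $I_1$ and $I$ we have $a=1$. There this inequality and the $L^2$ bound of Step 2 give $\|Q_1(\cdot,p)\|_3\le C\|\zeta\|_Y$. The same holds at $p=1$ by the boundary condition. By the shape of $\nu_1$ and $\nu_2$, any other $p$ is joined to $I_1\cup I\cup\{1\}$ by an interval on which $a\le a(p)$. Hence the bound holds for all $p$.
\end{proof}

\subsection{Completion of the proof}

We look for a solution of \eqref{weak} in the form $h=h^\eps+w$. If $\mathcal T\zeta=\De w$ denotes the solution operator of Lemma~\ref{l:lin}, then $\xi=\De w$ must solve
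\begin{equation}\label{fix}
\xi=-\mathcal T\big(\zeta^\eps+n(\xi)\big),\qquad n(\xi)=\ell'(\De h^\eps+\xi)-\ell'(\De h^\eps)-\ell''(\De h^\eps)\xi .
\end{equation}
The inequality $\|\xi\tilde\xi\|_4\le C(\|\xi\|_{L^\infty}\|\tilde\xi\|_4+\|\xi\|_4\|\tilde\xi\|_{L^\infty})$ shows that the norm of $Y$ is submultiplicative up to a constant independent of $\eps$. The field $\De h^\eps$ stays in a compact subset of $\{\xi_1>0\}$ and has bounded $X$-derivatives. Expanding $\ell'$ in a power series, we get
\[
\|n(\xi)-n(\tilde\xi)\|_Y\le C(\|\xi\|_Y+\|\tilde\xi\|_Y)\|\xi-\tilde\xi\|_Y
\]
in a fixed small ball of $Y$. By Lemmas~\ref{l:res} and \ref{l:lin} and the contraction principle, \eqref{fix} has a solution with $\|\xi\|_Y\to0$. In particular $C^{-1}\le ah_p\le C$.

This weak solution is classical. Indeed, $h$ and its dynamic pressure $P$ satisfy
\[
h_p=\Big(\frac{1+\eps^2h_X^2}{-2\Omega-2P}\Big)^{1/2},\qquad P_p=-\eps^2\Big(\frac{h_X}{h_p}\Big)_X,\qquad P|_{p=1}=h-\rho .
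\]
Since $\xi\in Y$, the pair $(h_X,P-P_1)$ lies in $C([0,1];H^3)$. The equations then place it in $C^1([0,1];H^2)$ and in $C^2([0,1];H^1)$. Thus $h$ has bounded continuous derivatives up to order three and solves \eqref{height}.

By \eqref{rho}, the profile $h(\cdot,1)$ converges to $y_1+z$ in $C^2$. In the periodic case $z'$ vanishes only at $0$ and $\Lambda/2$, and these zeros are simple. As $h$ is even, it is a Stokes wave for small $\eps$. In the solitary case the profile is nonconstant and differs from a constant by an element of $H^4(\R)$, so $h$ is a solitary wave. Finally, $r\to e+y_1+\beta>e+\beta$. \qed

\section{Proof of Theorem \ref{thm:const}}

In this section $\omega=-b$, so that $\beta=b$, $d_0=\sqrt{2/b}$ and $P=b\psi-\frac12|\nabla\psi|^2$.

\subsection{Bounds for strong vorticity}

Related bounds for the crest, along families of Stokes and solitary waves connected to a laminar flow, were obtained in \cite{LW}. The next two lemmas apply to arbitrary waves.

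\begin{lemma}\label{l:spike}
If $b$ is sufficiently large, then every wave has $\hat\eta-\rho\le b/2$.
\end{lemma}

\begin{proof}
Suppose that this fails for a sequence of waves with $b\to\infty$. We have $\rho=\frac12s_+^2+d_+>0$, and $\rho<d_0+b$ by Theorem~\ref{thm:main}. So we may assume that $\rho/b\to\theta\in[0,1]$. Divide $x$ and $y$ by $d_0$. In the new variables $\Delta\psi=2$, the supremum of the profile exceeds $b/(2d_0)>2b$, and
\[
|\nabla\psi|^2=\frac{4(b+\rho-d_0y)}{b}\ \text{ on the surface},\qquad \psi_y^2\le\frac{4\rho}b\ \text{ on the bottom},
\]
the latter by Lemma~\ref{l:profile}. Since $\psi_y$ is harmonic, $0<\psi_y\le3$ everywhere for large $b$.

Let $J$ be a component of $\{\eta>b\}$ on which $\eta$ exceeds $2b$ somewhere, and put $k=\sqrt{1+\theta}$. If $J$ is bounded, we integrate $\Delta\psi=2$ over $\{x\in J,\ b<y<\min(\eta,2b)\}$. The free surface contributes to the boundary of this set a length of at least $2b$, on which the outward normal derivative is $2k+o(1)$. Therefore
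\[
2b|J|\ge2b\,(2k+o(1))-3|J| .
\]
Thus $\liminf|J|\ge2k$, whether or not $J$ is bounded.

The rectangle $J\times(0,b)$ lies in the fluid, and $\psi-y^2$ is harmonic there and vanishes at $y=0$. After translations, a subsequence converges in $C^1_{\rm loc}((-k,k)\times[0,\infty))$ to a function $\Psi$ with $\Delta\Psi=2$, $0\le\Psi\le1$ and $\Psi_y\ge0$. As $y\to\infty$, it increases to a function of $x\in(-k,k)$ with values in $[0,1]$ and second derivative $2$. This forces $k\le1$, so $\theta=0$. But then $\Psi=\Psi_y=0$ at $y=0$. Hence $\Psi=y^2$, contradicting $\Psi\le1$.
\end{proof}

\begin{lemma}\label{l:crest}
If a wave satisfies $\mu:=\max\{\hat\eta-\rho,0\}\le b/2$, then $\hat\eta-d_0\le d_0\mu/b$.
\end{lemma}

\begin{proof}
We apply the maximum principle to $Z=P-\mu\psi$; functions of this kind are used in \cite{Var,LW}. With $M=(b-\mu)\,\mathrm{Id}-\nabla^2\psi$ one computes
\[
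\nabla Z=M\nabla\psi,\qquad \Delta Z=\mu(b-2\mu)+2\det M .
\]
Since $|\det M|\le\|M\|\,|\nabla Z|/|\nabla\psi|$, we have $\Delta Z\ge-C|\nabla Z|$. On both boundaries $Z\le0$. So $Z\le0$ in $D$, that is, $|\nabla\psi|^2\ge2(b-\mu)\psi$. The curve of steepest descent of $\psi$ from any point of the surface therefore reaches the bottom with length at most
\[
\int_0^1\frac{dp}{\sqrt{2(b-\mu)p}}=d_0\Big(1-\frac\mu b\Big)^{-1/2}\le d_0\Big(1+\frac\mu b\Big).\qedhere
\]
\end{proof}

Let $b$ be large. If $r\ge R_0$, then \eqref{crest} gives $0<\mu\le\hat\eta-d_0$. The two lemmas then imply $b\le d_0$, which is false. This proves (b).

Now take any sequence of solitary waves with $b\to\infty$. We have
\[
s(z)=\frac1z-\frac{bz}2\ \text{ for } z\le d_0,\qquad d_0-d(s)\le\frac sb,\qquad F^{-2}=\frac1b\Big(\frac1{s_+}-\frac1{\sqrt{s_+^2+2b}}\Big).
\]
By (b), $R(s_+)<R_0$, and so $bs_+<2$. Along a subsequence $bs_+\to\kappa\in[0,2]$, and then $F^2\to\kappa$. For bounded $t\ge0$ we have $b\,s(d_0-t/b^2)\to t$ uniformly. Hence $b^2(d_0-d_+)\to\kappa$ and $b^2(\rho-d_0)\to\kappa^2/2-\kappa$, and \eqref{Sigma} gives
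\begin{equation}\label{limit}
b^4\big(\Sigma(d_0)-\Sigma(d_+)\big)\to\int_0^\kappa\Big(\frac{\kappa^2}2-\kappa+t-\frac{t^2}2\Big)dt=\frac{\kappa^3}3-\frac{\kappa^2}2 .
\end{equation}
The function $\Sigma$ increases strictly on $[d_+,d_-]$ and decreases on $[d_-,\infty)$. We know that $\hat\eta>d_+$, and $\Sigma(\hat\eta)\le\Sigma(d_+)$ by Proposition~\ref{p:ff}. Therefore $\hat\eta>d_-$ and $\Sigma(\max\{\hat\eta,d_0\})\le\Sigma(d_+)$. If $\hat\eta>d_0$, then Lemma~\ref{l:crest} yields $(b-d_0)(\hat\eta-d_0)\le d_0(d_0-\rho)$. In that case $\hat\eta-d_0=o(b^{-2})$ and $\Sigma(\hat\eta)=\Sigma(d_0)+o(b^{-4})$. So the limit in \eqref{limit} is nonpositive, and $\kappa\le3/2$. This is the upper bound in (c).

\subsection{Two families of waves}

For the remaining statements we use the conformal formulation of Constantin and Varvaruca \cite{CV}. We allow any gravity $g$, flux $m$ and vorticity $-\varpi$. After rescaling, these correspond to $b=\varpi m^{1/3}g^{-2/3}$.

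In the strip $\{(\xi,t):0<t<L\}$ let $\mathcal Hw$ be the bounded harmonic function equal to $w(\xi)$ at $t=L$ and to zero at $t=0$. The operator $\NN w=\partial_t\mathcal Hw|_{t=L}$ has symbol $k\coth kL$. Let $x+iy$ be holomorphic with $y=t+\mathcal Hw$. If $\inf(1+\NN w)>0$, then $x_\xi=y_t$ has a positive lower bound, and the strip is mapped conformally onto the domain below a graph. The function
\[
\psi=\tfrac12\varpi y^2+st-\varpi\mathcal H\big(Lw+\tfrac12w^2\big)
\]
solves $\Delta\psi=\varpi$ in that domain, with boundary values $0$ and $m=\frac12\varpi L^2+sL$. With $c=s+\varpi L$ and $B=r-gL$, the Bernoulli condition becomes
\begin{equation}\label{conf}
c+\varpi\big(w+w\NN w-\tfrac12\NN(w^2)\big)=\sqrt{2(B-gw)}\,\sqrt{w'^2+(1+\NN w)^2}.
\end{equation}
The left-hand side is $\psi_t$ at $t=L$, and it will be close to $1$ below. Since $\psi_y$ is harmonic, the flow is then unidirectional provided that
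\begin{equation}\label{bottom}
\psi_t|_{t=0}=s-\varpi\,\frac{k}{\sinh kL}\big(Lw+\tfrac12w^2\big)
\end{equation}
has a positive infimum. Here the fraction acts as a Fourier multiplier.

\emph{The lower bound in} (c). We use a long-wave scaling; this regime was studied in \cite{KKL20} for waves with stagnation points. Fix $\lambda\in(0,\frac13)$, and for small $s>0$ take
\[
L=\varpi=1,\qquad g=(1-\lambda)s,\qquad B=\tfrac12c^2,\qquad w(\xi)=sW(\sqrt s\,\xi).
\]
In the variable $X=\sqrt s\,\xi$ we have $\NN=1+sM_s$. The symbol of $M_s$ is comparable to $k^2/(1+\sqrt s|k|)$ and converges locally uniformly to $k^2/3$. Hence $(M_s+\lambda)^{-1}\to(\lambda-\frac13\partial_X^2)^{-1}$ in operator norm on $H^4(\R)$.

Take the even function $Z=(M_s+\lambda)W\in H^4(\R)$ as the unknown. The $H^4$ norms of $W$, $W'$ and $M_sW$ are at most $C\|Z\|_4$, and $\|sM_s(W^2)\|_4\le C\sqrt s\,\|Z\|_4^2$. Expanding \eqref{conf} and dividing by $s^2$, we obtain
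\[
Z=\tfrac12W^2+O(\sqrt s),
\]
where the remainder and its derivative with respect to $Z$ are $O(\sqrt s)$ on bounded sets. The limiting equation $\lambda W-\frac13W''=\frac12W^2$ has the solution $W_0=3\lambda\operatorname{sech}^2(\sqrt{3\lambda}X/2)$. The linearization in $Z$ is a compact perturbation of the identity and has no even kernel, since $W_0'$ is odd. So for all small $s$ there is a solution with $W\to W_0$ in $H^4$ as $s\to0$.

Expression \eqref{bottom} equals $s(1-W_0+o(1))$, which is positive because $3\lambda<1$. We have found solitary waves with
\[
F^2=\frac{s(1+s)}g\to\frac1{1-\lambda},
\]
and $b=(s+\frac12)^{1/3}g^{-2/3}$ takes all large values. Letting $\lambda\to\frac13$ completes the proof of (c).

\emph{Proof of} (a). We perturb a small irrotational wave on deep water. Take
\[
g=1,\quad L=\eps^{-1},\quad s=\eps^{3/2},\quad \varpi=\eps(c-s),\quad w=\delta(\cos\xi+\tilde w),\quad B=\tfrac12c^2+\delta\tilde B .
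\]
Here $\tilde w\in H^4$ is even, $2\pi$-periodic and orthogonal to $1$ and $\cos\xi$. Since $0\le k\coth kL-|k|\le\eps$, the operator $\NN$ depends continuously on $\eps\ge0$ in norm, with symbol $|k|$ at $\eps=0$.

The difference of the two sides of \eqref{conf}, divided by $\delta$, is a smooth function of $(\tilde w,\tilde B,c)$ with values in the even part of $H^3$. It and its derivative are continuous in $(\delta,\eps)$, including at zero. At $\delta=\eps=0$ the equation reads
\[
\tilde B+(c^2\NN-1)(\cos\xi+\tilde w)=0 .
\]
It has the solution $(\tilde w,\tilde B,c)=(0,0,1)$, where the derivative $(\tilde w,\tilde B,\dot c)\mapsto(\NN-1)\tilde w+\tilde B+2\dot c\cos\xi$ is invertible. The implicit function theorem gives solutions depending continuously on small $\delta$ and $\eps\ge0$.

Fix a small $\delta>0$. Since $\langle w\rangle=0$, expression \eqref{bottom} equals $\eps^{3/2}+O(\eps^2)$. So for small $\eps>0$ we obtain unidirectional Stokes waves. At $\eps=0$, equation \eqref{conf} is $c^2=2(B-w)|\Gamma|^2$ with $\Gamma=1+\NN w+iw'$. The function $\Gamma$ extends to a periodic, holomorphic and nonvanishing function in the lower half-plane, which tends to $1$ at infinite depth. Hence $\langle1/\Gamma\rangle=1$ and
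\[
B-\langle w\NN w\rangle=\big\langle(B-w)\operatorname{Re}\Gamma\big\rangle=\tfrac12c^2\operatorname{Re}\langle1/\Gamma\rangle=\tfrac12c^2 .
\]
For $\eps>0$, in the present units,
\[
r=B+L,\qquad \varpi m=\tfrac12(c^2-s^2),\qquad R_0=\varpi m+\sqrt{2m/\varpi}=\tfrac12c^2+L+O(\sqrt\eps).
\]
Therefore
\[
\frac{r-R_0}{\varpi m}\to\frac{2\langle w\NN w\rangle}{c^2}\bigg|_{\eps=0}>0\qquad\text{as }\eps\to0 .
\]
The ratio on the left is invariant under rescaling and equals $(r-R_0)/b$ when $m=g=1$. Finally, $b=\varpi m^{1/3}$ is continuous in $\eps$ and of order $\eps^{2/3}$, so it takes all small positive values. This proves (a) and completes the proof of the theorem. \qed

\end{document}
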